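\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\soup}{\mathcal{S}}
\newcommand{\Ham}{\mathcal{H}}

\begin{document}

\title[Gibbs and Markov properties of non-backtracking loop soups]
{A short proof of the Gibbs and Markov properties of non-backtracking loop soups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camia and Lis showed that the edge-occupation field of the soup of
non-backtracking loops and arcs on a graph has a Gibbs distribution with an
explicit local Hamiltonian, and that the soup has a spatial Markov property.
We obtain both theorems from one bijection, between ordered lists of walks with
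numbered visits and systems of pairings at the vertices whose strands have been
ordered, rooted and oriented. The argument is finite and self-contained, and
involves no quotient by the symmetries of a configuration, no limit and no
Gaussian integral.
\end{abstract}

\maketitle

\section{Introduction}

Loop soups are Poissonian ensembles of loops. They arise in the random walk
representation of spin systems \cite{BFS} and in the study of conformal
invariance \cite{LawWer}. Although loops are extended objects, at one special
intensity the field that counts their visits to the edges has a local
interaction. For non-backtracking loops this was proved by Camia and Lis
\cite{CL}, who computed the Hamiltonian of the field and established a spatial
Markov property for the soup itself.

In this paper, we give a short proof of these two results. The only obstacle to
proving them is symmetry: a loop may be periodic, and the same loop or arc may
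occur several times, before or after the soup is cut along a set of edges.

This obstacle has been dealt with in several ways. Camia and Lis color the visits
of a configuration to the edges and divide the number of colorings by the
symmetries of the configuration. For the Markov property they compare the result
with a second count, of directed arcs with multiplicities. For ordinary loops,
which may backtrack, Werner \cite{Werner} makes repetitions unlikely by replacing
each edge with many parallel copies and passing to a limit (see also
\cite[Proposition 2.46]{WP}). Le Jan \cite{LeJan16,LeJan18} derives the law of the
occupation field from Gaussian integrals. Recently, Furuta and Matsuura \cite{FM}
recovered the weights of Camia and Lis, on graphs without boundary, from a
Hermite expansion of a Gaussian integral for the Ihara zeta function.

Our proof uses numbered links on the edges, paired at the vertices. These are the
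colored edges of \cite{CL}, and the configurations of the random wire models of
Benassi and Ueltschi \cite{BU}. The identity we prove, Lemma~\ref{lem:wiring}, is
not new: it is contained in the proof of \cite[Lemma 3.4]{CL}. Its analogue for
ordinary loops is due to Quitmann and Taggi \cite[Theorem 3.14]{QT}, whose setting
is the closest to ours. They too start from ordered lists of rooted loops, and
compare lists with pairings through equivalence classes described by the
multiplicities and stretch factors of the loops.

The simplification is to go from lists to pairings directly, without forming such
classes. Once the visits are numbered, the normalizing constant of a list is
exactly the number of lists that give the same pairings, and the two cancel. This
is the familiar principle behind the exponential formula for labeled structures
\cite[Section 5.1]{Stanley}. The Markov property then needs no further counting.

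\section{Discussion of the main results}

We prove the following statements for any graph on which the partition function
of the soup is finite. Definitions are given in the next section.
\begin{enumerate}
\item The edge-occupation field has a Gibbs distribution with an explicit local
Hamiltonian (Theorem~\ref{thm:gibbs}, which is \cite[Theorem 3.1]{CL}).
\item The soup has the conditional factorization and spatial Markov properties
(Lemma~\ref{lem:cut} and Theorem~\ref{thm:markov}, which are
\cite[Lemma 3.2 and Theorem 3.3]{CL}).
\end{enumerate}

The idea is easiest to state for loops alone. The soup can be sampled as a list of
rooted oriented loops. A list of $k$ loops of lengths $n_1,\dots,n_k$, with $N(e)$
visits to each edge $e$, has probability proportional to
\[
\frac{\prod_e x_e^{N(e)}}{k!\,(2n_1)\cdots(2n_k)} .
\]
Number the visits to each edge in a uniformly random order, and remember only
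which numbered visits are joined at each vertex. The list can be recovered by
ordering the $k$ resulting cycles and choosing a root and a direction on each,
which can be done in $k!\,(2n_1)\cdots(2n_k)$ ways. So every system of pairings
has probability proportional to $\prod_e x_e^{N(e)}/N(e)!$. Point (1) follows by
summing over the pairings, and point (2) because the weight is a product over
edges.

Two conventions that are implicit in \cite{CL} are spelled out in
Remark~\ref{rem:conventions}. In the last section we note that the proof also
covers ordinary loops.

\section{The non-backtracking loop soup}

Let $\graph=(V,E)$ be a finite or countable simple graph with edge weights
$x_e>0$. A \emph{leaf} is a vertex of degree one, $V^\circ$ is the set of all other
vertices, and the \emph{boundary} $\partial\graph$ is the set of edges that contain
a leaf. An edge joining two leaves carries no walk, and we discard such edges.

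A \emph{walk} of length $n\ge1$ is a sequence $\omega=(\omega_1,\dots,\omega_{n+1})$
of directed edges, each starting where the previous one ends, such that
$\omega_{i+1}$ is never the reversal $-\omega_i$ of $\omega_i$. Its weight is
$x(\omega)=\prod_{i=1}^n\sqrt{x_{\omega_i}x_{\omega_{i+1}}}$. It is a \emph{rooted
loop} if $\omega_{n+1}=\omega_1$, in which case these two entries count as a single
visit, and a \emph{directed arc} if it runs from a leaf to a leaf. A \emph{loop}
$\ell$ is a class of rooted loops under cyclic shifts and reversal, and an
\emph{arc} $\alpha$ is a class of directed arcs under reversal. Put
\[
\mu(\ell)=x(\ell)/m_\ell,\qquad \mu(\alpha)=x(\alpha),
\]
where $m_\ell$ is the largest $m$ such that $\ell$ is an $m$-fold repetition of a
loop.

A \emph{configuration} $S$ is a finite multi-set of loops and arcs. Writing
$\#\gamma$ for the number of copies of $\gamma$ in $S$, we set
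\[
w(S)=\prod_\gamma\frac{\mu(\gamma)^{\#\gamma}}{(\#\gamma)!},
\qquad Z_\soup=\sum_S w(S).
\]
When $Z_\soup<\infty$, the \emph{soup} $\soup$ is the Poisson point process with
intensity $\mu$, so that $\IP(\soup=S)=w(S)/Z_\soup$. The \emph{edge-occupation
field} $N_S(e)$ is the total number of visits of $S$ to $e$.

Throughout, $N\colon E\to\{0,1,2,\dots\}$ has finite support, and
\[
N!=\prod_{e\in E}N(e)!,\qquad y^N=\prod_{e\in E}y_e^{N(e)},\qquad
y_e=\begin{cases}x_e&\text{if } e\notin\partial\graph,\\
\sqrt{x_e}&\text{if } e\in\partial\graph.\end{cases}
\]
Boundary edges are visited only at the ends of arcs. Hence the product of the
weights $x(\gamma)$ over a configuration with field $N$ equals $y^N$.

Given $N$, place on each edge $e$ the \emph{links} $(e,1),\dots,(e,N(e))$. A
\emph{pairing} at $v\in V^\circ$ is a partition of the links incident on $v$ into
pairs, such that the two links of each pair lie on different edges. Let $C_v(N)$
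be the number of pairings at $v$. The Hamiltonian is $\Ham=\sum_{v\in V}\Ham_v$,
where
\[
\Ham_v(N)=-\log\Bigg(C_v(N)\prod_{e\ni v}\sqrt{\frac{x_e^{N(e)}}{N(e)!}}\Bigg)
\qquad\text{for } v\in V^\circ,
\]
and $\Ham_v(N)=\frac12\log N(e)!$ if $v$ is a leaf with edge $e$. If some $C_v(N)$
vanishes, then $\Ham(N)=+\infty$.

\begin{theorem}[Gibbs distribution]\label{thm:gibbs}
If $Z_\soup<\infty$, then $\IP(N_\soup=N)=e^{-\Ham(N)}/Z$ for every $N$, where
\[
Z=\sum_N e^{-\Ham(N)}
=\sum_N\prod_{v\in V^\circ}C_v(N)\prod_{e\in E}\frac{y_e^{N(e)}}{N(e)!}=Z_\soup .
\]
\end{theorem}

Everything will follow from the next lemma. A \emph{wiring} $\pi$ consists of a
field $N$ and a pairing at each $v\in V^\circ$. Its weight is
\[
W(\pi)=y^N/N! .
\]
Following the pairings splits the links into \emph{strands}, each of which is a
cycle or a path from a leaf to a leaf. To \emph{read} a strand is to run through
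its links in order. A cycle can be read from any of its links in either direction,
and a path from either end. The directed edges met in a reading form a rooted loop
or a directed arc, whose class does not depend on the reading. The strands of
$\pi$ thus define a configuration $S(\pi)$, and its field is $N$.

\begin{lemma}[Wirings]\label{lem:wiring}
For every configuration $S$,
\[
w(S)=\sum_{\pi:\ S(\pi)=S}W(\pi).
\]
\end{lemma}

\begin{proof}
Let $s(\omega)=2n$ for a rooted loop of length $n$, and $s(\omega)=2$ for a directed
arc. We first put $\mu$ in its usual rooted form,
\begin{equation}\label{eq:rooted}
\mu(\gamma)=\sum_{\omega\in\gamma}\frac{x(\omega)}{s(\omega)} .
\end{equation}
This holds because a loop $\ell$ of length $n$ has $2n/m_\ell$ representatives and
an arc has two. Indeed, there are $n/m_\ell$ distinct cyclic shifts, and reversal
doubles the count. Otherwise we would have $\omega_{j-i}=-\omega_i$ for some $j$ and
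all $i$ (modulo $n$ for a loop), and $i=\lfloor j/2\rfloor$ would give
$\omega_i=-\omega_i$ or a backtrack.

Let $S$ have $k$ elements and field $N$. A \emph{list} is a sequence
$(\omega^1,\dots,\omega^k)$ of rooted loops and directed arcs whose classes make up
$S$. As $S$ can be ordered in $k!/\prod_\gamma(\#\gamma)!$ ways, \eqref{eq:rooted}
gives
\[
w(S)=\sum_{\text{lists}}\frac{y^N}{k!\,s(\omega^1)\cdots s(\omega^k)} .
\]
A \emph{numbered list} is a list in which the visits to each edge $e$ are labeled
bijectively by the links on $e$. Every list has $N!$ numberings, so
\begin{equation}\label{eq:numbered}
w(S)=\frac{y^N}{N!}\sum_{\text{numbered lists}}
\frac{1}{k!\,s(\omega^1)\cdots s(\omega^k)} .
\end{equation}

Given a numbered list, pair two links at $v$ whenever one of the walks steps from
one to the other through $v$. This produces a wiring $\pi$ with $S(\pi)=S$, together
with an ordering of its strands and a reading of each strand. Conversely, reading
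the strands in the given order writes out the numbered list, so this is a
bijection. The strands of $\pi$ can be ordered in $k!$ ways, and the strand read as
$\omega^i$ has $s(\omega^i)$ readings. Hence each wiring with $S(\pi)=S$ contributes
exactly $1$ to the sum in \eqref{eq:numbered}.
\end{proof}

We turn to the Markov property. For a set of edges $H$, let $\graph_H$ be obtained
by cutting each $e\in H$ into two half-edges $e',e''$, each of weight $x_e$ and each
ending at a new leaf. Cutting a boundary edge only detaches an edge that carries no
walk, so we may assume that $H\cap\partial\graph=\emptyset$. Splitting the loops and
arcs of $S$ in the middle of every visit to $H$ gives a configuration $S_H$ in
$\graph_H$. It is \emph{balanced}, meaning that its field takes the same value on
$e'$ and $e''$ for each $e\in H$.

\begin{lemma}[Conditional factorization]\label{lem:cut}
For every balanced configuration $R$ in $\graph_H$,
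\[
\sum_{T:\ T_H=R}w(T)=w(R)\prod_{e\in H}N_R(e')! .
\]
\end{lemma}

\begin{proof}
Cut each link $(e,i)$ with $e\in H$ into $(e',i)$ and $(e'',i)$, and keep all the
pairings. This is a bijection $\pi\mapsto\pi_H$ from the wirings of $\graph$ to the
wirings of $\graph_H$ with balanced field, and $S(\pi_H)=S(\pi)_H$. Since
$y_{e'}y_{e''}=y_e$, we have $W(\pi)=W(\pi_H)\prod_{e\in H}N(e)!$. Sum over all $\pi$
with $S(\pi)_H=R$, and apply Lemma~\ref{lem:wiring} in $\graph$ and in $\graph_H$.
\end{proof}

Let $\graph_1$ be a union of connected components of $\graph_H$, and let $\graph_2$
be the union of the others. We write $S_1$ and $S_2$ for the parts of $S_H$ in
$\graph_1$ and $\graph_2$. For a boundary condition $\xi$, let $\IP_{\graph,\xi}$ be
the probability measure proportional to $w$ on the configurations whose field
equals $\xi$ on $\partial\graph$. This is the law of the soup conditioned on these
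boundary values.

\begin{theorem}[Spatial Markov property]\label{thm:markov}
Assume that $Z_\soup<\infty$. Let $S$ be a configuration in $\graph$ with boundary
values $\xi$, let $\xi_1=N_{S_1}|_{\partial\graph_1}$, and let $B$ be the event that
$N_{\soup_1}|_{\partial\graph_1}=\xi_1$. Then
\[
\IP_{\graph,\xi}(\soup_1=S_1\mid \soup_2=S_2,\ B)
=\IP_{\graph,\xi}(\soup_1=S_1\mid B)
=\IP_{\graph_1,\xi_1}(\soup=S_1).
\]
If no edge of $H$ has both halves in $\graph_1$, then $B$ can be omitted from the
first expression.
\end{theorem}

\begin{proof}
Let $R_1$ be any configuration in $\graph_1$ with boundary values $\xi_1$. Then
$R_1\cup S_2$ has the same field as $S_H$ on $\partial\graph_H$, so it is balanced and
agrees with $\xi$. By Lemma~\ref{lem:cut} and the identity
$w(R_1\cup S_2)=w(R_1)w(S_2)$,
\[
\IP_{\graph,\xi}(\soup_1=R_1,\ \soup_2=S_2)=c\,w(R_1),
\]
where $c>0$ does not depend on $R_1$. In particular the weights $w(R_1)$ are
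summable, and normalizing shows that the first and third expressions are equal.
The third does not depend on $S_2$, so averaging over $\soup_2$ given $B$ yields the
second. Finally, under the last hypothesis every edge of $\partial\graph_1$ either
belongs to $\partial\graph$ or has its other half in $\graph_2$. Hence $\xi$ and the
event $\soup_2=S_2$ force $B$.
\end{proof}

It remains to prove the first theorem, for which only Lemma~\ref{lem:wiring} is
needed.

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
There are $\prod_{v\in V^\circ}C_v(N)$ wirings with field $N$, each of weight
$y^N/N!$. Therefore
\[
\sum_{S:\ N_S=N}w(S)=\frac{y^N}{N!}\prod_{v\in V^\circ}C_v(N)=e^{-\Ham(N)},
\]
where the last equality splits the factor of each edge between its two endpoints.
Summing over $N$ gives $Z=Z_\soup$, and dividing by $Z_\soup$ gives the law of
$N_\soup$.
\end{proof}

\begin{remark}\label{rem:conventions}
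The statements in \cite{CL} have to be read with the following two conventions.

(a) The formulas of \cite[Theorem 3.1]{CL} do not treat leaves separately, and have
$x_e$ in place of $y_e$. If $\partial\graph=\emptyset$, they coincide with ours.
Otherwise the square roots are forced by the definition of $x(\omega)$: on a path
with two edges $e,f$, one has $Z_\soup=\exp\sqrt{x_ex_f}$. The factors concerned
depend only on $N|_{\partial\graph}$, so they cancel once a boundary condition is
prescribed.

(b) In \cite[Theorem 3.3]{CL} the event $B$ is omitted from the first expression,
it being understood that the cut edges separate $\graph_1$ from the rest. Some such
assumption is necessary. If $\graph$ is a triangle, $H=\{e\}$ and
$\graph_1=\graph_H$, then conditioning on $\soup_2$ has no effect, whereas
conditioning on $N_\soup(e)=0$ makes the soup empty.
\end{remark}

\section{Loops that may backtrack}

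Suppose now that walks may backtrack at the vertices of $V^\circ$, and that any two
links incident on such a vertex may be paired. Define $\mu$ by \eqref{eq:rooted}.
On loops, this is the usual measure on unoriented loops used in \cite{Werner}.

A loop can now coincide with its reversal, which is why the count in \cite{CL} is
restricted to non-backtracking loops. This does not affect the argument above after
\eqref{eq:rooted}, because a cycle of $n$ distinct links still has $2n$ readings and
a path still has two. All the results of the previous section therefore hold with
the same proofs. The number of pairings becomes $C_v(N)=(n_v-1)!!$ if
$n_v=\sum_{e\ni v}N(e)$ is even, and $0$ otherwise. On a graph without leaves, this
recovers Le Jan's formula for the law of the edge-occupation field
\cite[Theorem 2.1(iii)]{LeJan18}, and the Markov property across a set of edges
found by Werner \cite{Werner}.

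\end{document}
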